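\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Ent}{Ent}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\pin}{\mathrm{pin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dualbra}[2]{\left\langle #1,#2 \right\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

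\title[Sharp conditions for relaxation]{Variational interacting particle systems: sharp conditions for relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relaxation of mean-field actions on measures on path space. For an arbitrary coercive Borel energy, we give necessary and sufficient conditions for the relaxation to be an integral functional with locally bounded integrand, in the Wasserstein topology and in the weak topology, and we identify the integrand. We show that the martingale formula of Gladbach and Kepka can fail in the weak topology under their hypotheses. We find the exact condition under which it holds, and we determine the relaxation, in general nonlocal in time, when it does not. Finally, we prove convergence of the $N$-particle problem in both cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
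By Hamilton's principle, a system of particles moves along critical points of an action. If the particles are indistinguishable, the Lagrangian is a function of the distribution of their positions and velocities. The action then makes sense for any probability measure $P$ on paths:
\begin{equation}\label{eq:action}
F_T(P):=\int_0^T\Phi(P_{t,\dot t})\,dt ,
\end{equation}
where $P_{t,\dot t}$ is the law of $(\gamma(t),\dot\gamma(t))$ under $P$. Kinetic energy plus a pair potential leads to the Vlasov equation, and interactions between velocities describe flocking. Since minimizing sequences may oscillate, one asks for the relaxation of $F_T$.

This problem was posed by Gladbach and Kepka \cite{GK}. For some $p\in(1,\infty)$ they assume
\begin{itemize}
\item[\textbf{(A1)}] $\dualbra{f}{-C+c|v|^p}\le\Phi(f)\le\dualbra{f}{C+C|v|^p}$,
\vspace*{0.1cm}
\item[\textbf{(A2)}] $|\Phi(f)-\Phi(f')|\le\dualbra{f+f'}{C+C|v|^p}^{(p-1)/p}W_p(f,f')$,
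\end{itemize}
and they introduce the energy
\begin{equation}\label{eq:rel}
\Phi^\rel(f):=\inf\Big\{\sum_{i=1}^n\lambda_i\Phi(f\pi_i)\,:\,n\in\N,\ \lambda_i>0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_i\pi_i\text{ is a martingale kernel}\Big\}.
\end{equation}
Here $f\pi$ is obtained from $f$ by resampling the velocity with the Markov kernel $\pi(x,v,dv')$, and $\pi$ is a martingale kernel if $\int v'\,\pi(x,v,dv')=v$. Their main result \cite[Theorem 2.3]{GK} states that $F^\rel_T(P):=\int_0^T\Phi^\rel(P_{t,\dot t})\,dt$ is the relaxation of $F_T$ in the weak topology.

It turns out that (A1) and (A2) are neither necessary nor sufficient for this conclusion. We begin with the second point.

\begin{theorem}\label{thm:counter}
Let $p=2$ and
\begin{equation}\label{eq:counter}
\Phi(f):=\dualbra{f}{|v|^2}+\Big(1-\dualbra{f}{|x|^2}^{1/2}\Big)_+^2+\dualbra{f}{\min(|x|,1)}.
\end{equation}
Then $\Phi$ satisfies (A1), (A2) and $\Phi^\rel=\Phi$. For every $T>0$, the infimum of $F_T$ under the boundary condition $P_{0,T}=\delta_{(0,0)}$ equals $2\tanh(T/2)$ and is not attained. Every minimizing sequence, and in particular every sequence of $N$-particle minimizers, converges weakly to the system at rest, whose action is $T>2\tanh(T/2)$.
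\end{theorem}

Thus Theorem 2.3, Corollary 2.5 and Theorem 1.2 of \cite{GK} do not hold as stated. A vanishing fraction of the particles can travel far enough to change the $p$-th moment of the positions, and the weak limit does not record this. In \cite{GK} the gap is in Step 3 of the proof of Proposition 5.2, where the $W_p$-continuity of $\Phi^\rel$ is applied to a sequence that converges only narrowly. As a special case of our results, we obtain the following correct version.

\begin{theorem}\label{thm:intro}
Let $\Phi$ satisfy (A1) and (A2).
\begin{enumerate}[label=(\roman*)]
\item $F^\rel_T$ is the relaxation of $F_T$ for $W_p$-convergence of path measures.
\item It is the relaxation in the weak topology for every $T$ if and only if $\Phi^\rel$ is lower semicontinuous along narrowly convergent sequences with bounded $p$-th moments.
\item Whether or not this holds, the weak relaxation with prescribed boundary coupling is obtained from $F^\rel_T$ by optimizing over changes to a vanishing fraction of the paths, see \eqref{eq:escape}. Almost minimizers of the $N$-particle problem converge to its minimizers along subsequences.
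\end{enumerate}
\end{theorem}

Part (i) is in substance what the argument of \cite{GK} gives. Our main result, Theorem \ref{thm:main}, dispenses with (A2) and with the upper bound in (A1). It treats every coercive Borel energy, infinite values included, and in each of the two topologies it characterizes when the relaxation is an integral functional with locally bounded integrand. We also show that \eqref{eq:rel} is the weak relaxation for several classes outside (A1) and (A2):
\begin{enumerate}
\item continuous $k$-body interactions, including the confinement and flocking energies in the introduction of \cite{GK};
\item entropic energies, such as \cite[Example 2.13]{GK};
\item singular Riesz interactions, such as Newtonian gravitation.
\end{enumerate}
Finally, we characterize lower semicontinuity of $F_T$, and give a negative answer to the question in \cite[Example 2.12]{GK} whether a relaxed pair energy must have a convex pair potential.

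Let us describe the origin of the tools. For Borel Lagrangians on $\R^n$, representation of the relaxation through short-time minimal actions is due to Amar, Bellettini and Venturini \cite{ABV}, see also \cite{DF}. We combine the blow-up method \cite{FM} with a covering by small Dirichlet problems as in \cite{BFM}. The passage from measures to random variables is the Lions lift. Convexity of the lift is the total convexity of \cite{CSS}, and the Legendre transform over couplings, which we use in the velocity variable, is studied in \cite{PS,BPS}. The pathwise realization of martingale kernels is taken from \cite{GK}, and the time change in Section \ref{sec:N} follows an idea of Alberti and Serra Cassano \cite{AS}. For particle limits of related control problems we refer to \cite{CLOS,Dj}.

\subsection{Organization of the article} Section \ref{sec:setting} contains the statements and the examples, including the proof of Theorem \ref{thm:counter}. In Section \ref{sec:energy} we study the relaxed energies. The two local relaxation theorems are proved in Section \ref{sec:proof}, and the nonlocal formula in Section \ref{sec:escape}. Section \ref{sec:N} treats the $N$-particle problem. Theorem \ref{thm:intro} is contained in Theorems \ref{thm:martingale}, \ref{thm:escape} and \ref{thm:N}.

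\section{Setting, relaxation results and examples}\label{sec:setting}

\subsection{Notation}
Fix $p\in(1,\infty)$ and let $q=p/(p-1)$. We write $\PM_p:=\PM_p(\R^d_x\times\R^d_v)$, equipped with the Wasserstein distance $W_p$. A sequence in $\PM_p$ converges \emph{weakly} if it converges narrowly and has bounded $p$-th moments. Continuity, semicontinuity and local boundedness refer to $W_p$ unless the word ``weakly'' is added.

Let $\A_T$ be the set of probability measures $P$ on $C([0,T];\R^d)$ with $\int\|\gamma\|^p_{W^{1,p}}\,dP<\infty$, and let $P_{0,T}$ be the law of the pair of endpoints. We say that $P^k\to P$ \emph{strongly} if it converges in the $p$-Wasserstein distance over the uniform norm. This places no condition on the velocities. We say that $P^k\rightharpoonup P$ \emph{weakly} if it converges narrowly and $\sup_k\int|\gamma(0)|^p\,dP^k<\infty$. For sequences of bounded action this is the convergence of \cite[Proposition 5.1]{GK}, because on balls of $W^{1,p}$ the weak and the uniform topology agree.

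We mostly work with random variables on standard probability spaces. The norm of $L^p=L^p(\Omega;\R^d)$ is denoted by $\|\cdot\|$, and $\Phi(X,V):=\Phi(\law(X,V))$. A \emph{process} is a random path $X$ whose law $P$ lies in $\A_T$, or equivalently an element of $W^{1,p}(0,T;L^p)$. For almost every $t$ it is differentiable in $L^p$, and $P_{t,\dot t}=\law(X_t,\dot X_t)$. We also write $F_T(X)$ for $F_T(P)$.

Two standard facts are used throughout \cite[Theorems 4.30 and 6.10]{Ka}. By Skorokhod's theorem, narrowly convergent laws on a Polish space are the laws of almost surely convergent random elements. If the laws converge in $W_p$, these converge in $p$-th mean as well. By the transfer theorem, if $\theta$ is uniform on $\T=\R/\Z$ and independent of $A$, then every joint law with first marginal $\law(A)$ is the law of $(A,b(A,\theta))$ for a Borel map $b$. So any variable given through its joint law with existing ones can be realized on $\Omega\times\T$, and the same $\theta$ serves for any number of them. We make such extensions without comment.

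\subsection{The relaxation result}
Our only standing assumption is the lower bound in (A1). After adding a constant to $\Phi$, it reads
\begin{itemize}
\item[\textbf{(H0)}] $\Phi:\PM_p\to[0,\infty]$ is Borel and $\Phi(f)\ge c\dualbra{f}{|v|^p}$, with $c>0$.
\end{itemize}

\begin{defi}
A functional $G$ on $\A_T$ is the \emph{strong (weak) relaxation} of $F_T$ if
\begin{enumerate}[label=(\alph*)]
\item $\liminf_k F_T(P^k)\ge G(P)$ whenever $P^k$ converges to $P$ strongly (weakly), and
\item every $P$ is the strong (weak) limit of a sequence with $P^k_{0,T}=P_{0,T}$ and $F_T(P^k)\to G(P)$.
\end{enumerate}
\end{defi}

For $h>0$ define the minimal action and the mean minimal action by
\[
S_h(A,B):=\inf\{F_h(Q):Q\in\A_h,\ Q_{0,h}=\law(A,B)\},\qquad \Phi_h(X,V):=\frac1hS_h(X,X+hV),
\]
and set
\begin{equation}\label{eq:cell}
\bar\Phi(f):=\liminf_{h\downarrow0}\Phi_h(f),\qquad \bar F_T(P):=\int_0^T\bar\Phi(P_{t,\dot t})\,dt .
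\end{equation}
Consider the controllability condition
\begin{itemize}
\item[\textbf{(H1)}] $\displaystyle\limsup_{h\downarrow0,\ g\to f}\Phi_h(g)<\infty$\quad for every $f\in\PM_p$.
\end{itemize}
Testing with straight lines shows that (H1) holds whenever $\Phi$ is locally bounded, however discontinuous it is and however fast it grows.

\begin{theorem}\label{thm:main}
Assume (H0).
\begin{enumerate}[label=(\roman*)]
\item There is a locally bounded Borel function $\Psi$ on $\PM_p$ such that $\int_0^T\Psi(P_{t,\dot t})\,dt$ is the strong relaxation of $F_T$ for every $T$ if and only if (H1) holds.
\item There is such a function for the weak relaxation if and only if (H1) holds and $\Phi_h$ is weakly lower semicontinuous for every $h>0$.
\end{enumerate}
In both cases the relaxation is $\bar F_T$.
\end{theorem}

\subsection{The martingale formula}
We next compare \eqref{eq:cell} with \eqref{eq:rel}. The following condition is implied by (A1) and (A2), but allows $\Phi$ to be discontinuous and to take the value $\infty$.
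\begin{itemize}
\item[\textbf{(U)}] For every $R$ there are a modulus of continuity $\omega_R$ and a constant $C_R$ such that, whenever $\|X\|,\|X'\|\le R$,
\[
\Phi(X',V)\le\Phi(X,V)+\omega_R(\|X-X'\|)\big(1+\Phi(X,V)\big),\qquad \Phi^\rel(X,V)\le C_R(1+\|V\|^p).
\]
\end{itemize}

\begin{theorem}\label{thm:martingale}
Assume (H0).
\begin{enumerate}[label=(\roman*)]
\item If (U) holds, then $\bar\Phi=\Phi^\rel$ and $F^\rel_T$ is the strong relaxation of $F_T$. It is the weak relaxation for every $T$ if and only if $\Phi^\rel$ is weakly lower semicontinuous.
\item If $\Phi$ is finite and upper semicontinuous, then $\bar\Phi\le\Phi^\rel$. If in addition $\Phi^\rel$ is weakly lower semicontinuous, then $\bar\Phi=\Phi^\rel$ and $F^\rel_T$ is both the strong and the weak relaxation.
\end{enumerate}
In both cases, weak lower semicontinuity of $\Phi$ implies that of $\Phi^\rel$.
\end{theorem}

When the criterion fails, boundary value problems are governed by the pinned relaxation
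\[
F^\pin_T(P):=\inf\Big\{\liminf_{k\to\infty}F_T(P^k)\,:\,P^k\rightharpoonup P,\ W_p(P^k_{0,T},P_{0,T})\to0\Big\}.
\]

\begin{theorem}\label{thm:escape}
Assume (H0) and (U). Then
\begin{equation}\label{eq:escape}
F^\pin_T(P)=\lim_{\eps\downarrow0}\ \inf\big\{F^\rel_T(X+Z)\,:\,\law(X)=P,\ Z_0=Z_T=0,\ \Prob(Z\not\equiv0)\le\eps\big\},
\end{equation}
where $X$ and $Z$ are processes. Under any boundary condition $P_{0,T}=\Gamma$ with finite $p$-th moment, $F^\pin_T$ attains its minimum, which equals the infimum of $F_T$.

If moreover $\Phi(X,-V)=\Phi(X,V)$, then $F^\pin_T=F^\rel_T$ for every $T$ if and only if $\Phi^\rel$ is weakly lower semicontinuous.
\end{theorem}

We also obtain an analogue of Tonelli's semicontinuity theorem.

\begin{cor}\label{cor:lsc}
Let $\Phi$ be finite and continuous and satisfy (H0). The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Phi=\Phi^\rel$;
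\item $V\mapsto\Phi(X,V)$ is convex on $L^p$, for every $X$ on every probability space;
\item $\Phi(\frac1N\sum_i\delta_{(x_i,v_i)})$ is convex in $(v_1,\dots,v_N)$, for all $N$ and all $x_1,\dots,x_N$.
\end{enumerate}
If also (U) holds, then $F_T$ is strongly lower semicontinuous for every $T$ if and only if (a) holds. It is weakly lower semicontinuous for every $T$ if and only if (a) holds and $\Phi$ is weakly lower semicontinuous.
\end{cor}

\subsection{Specific examples}
Additive constants are ignored when we check (H0).

\begin{example}[Escaping mass]\label{ex:escape}
We prove Theorem \ref{thm:counter}. The last two terms in \eqref{eq:counter} are bounded and $W_2$-Lipschitz, so (A1) and (A2) hold. They depend only on the positions, so $\Phi^\rel=\Phi$ by Jensen's inequality.

Let $X_0=X_T=0$ and $u(t):=(1-\|X_t\|)_+$. Then $u(0)=u(T)=1$ and $|\dot u|\le\|\dot X_t\|$. Under these boundary values, $\int_0^T(\dot u^2+u^2)\,dt$ is minimized by $u_*(t)=\cosh(t-T/2)/\cosh(T/2)$, with value $2\tanh(T/2)$. Hence
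\begin{equation}\label{eq:counterlower}
F_T(X)\ge2\tanh(T/2)+\int_0^T\E\min(|X_t|,1)\,dt .
\end{equation}
Now let $N-1$ particles rest at the origin and let one follow $\sqrt N(1-u_*(t))e_1$. The action is at most $2\tanh(T/2)+T/N$. So the infimum is $2\tanh(T/2)$, and the $N$-particle minimizers, which exist by Tonelli's theorem, form a minimizing sequence. By \eqref{eq:counterlower} and Lemma \ref{lem:compact}, every minimizing sequence converges weakly to $X\equiv0$, whose action is $T$. In particular there is no minimizer. The explicit sequence above even converges in total variation.

In this example \eqref{eq:escape} becomes
\[
F^\pin_T(X)=\inf_{r\in W^{1,2}_0(0,T)}\int_0^T\Big[\|\dot X_t\|^2+\dot r^2+\Big(1-\sqrt{\|X_t\|^2+r^2}\Big)_+^2+\E\min(|X_t|,1)\Big]dt .
\]
Indeed, almost optimal $Z$ in \eqref{eq:escape} are bounded in $W^{1,2}(0,T;L^2)$ and vanish outside an event $A$ of small probability. The mixed terms in $X$ and $Z$ therefore tend to zero by the Cauchy--Schwarz inequality. For $r=\|Z_t\|$ we have $|\dot r|\le\|\dot Z_t\|$, with equality when $Z_t=r(t)\Prob(A)^{-1/2}\one_Ae_1$. At $X\equiv0$ the value is $2\tanh(T/2)$, which is not proportional to $T$. So no energy $\Psi$ satisfies $F^\pin_T=\int_0^T\Psi\,dt$ for all $T$.
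\end{example}

\begin{example}[$k$-body interactions]
Let $\Phi(f)=\dualbra{f^{\otimes k}}{\psi_k}$, with $\psi_k$ continuous and
\[
-C+c\sum_i|v_i|^p\le\psi_k\le C+C\sum_i(|x_i|^p+|v_i|^p).
\]
Then $\Phi$ is continuous by uniform integrability and weakly lower semicontinuous by the portmanteau theorem. By Theorem \ref{thm:martingale}(ii), $F_T^\rel$ is the weak relaxation. This covers the kinetic energy $\frac12|v|^2$ together with the interaction $\frac12|x-x'|^2$ or $\frac12e^{-|x-x'|^2}(|v-v'|^2-1)$.

Now take $d=1$, $k=p=2$ and $\psi_2=\frac12v^2+\frac12v'^2+\beta\cos(v-v')$ with $\frac12<\beta\le1$. This is a pair potential as in \cite[Example 2.12]{GK}. It is not convex, since $s\mapsto\psi_2(s,-s)$ has second derivative $2-4\beta$ at $0$. However, if $(V',W')$ is an independent copy of $(V,W)$, then
\[
\frac{d^2}{ds^2}\Big|_{s=0}\Phi(X,V+sW)=2\,\E W^2-\beta\,\E\big[\cos(V-V')(W-W')^2\big]\ge2(1-\beta)\,\E W^2\ge0 .
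\]
So $\Phi=\Phi^\rel$ by Corollary \ref{cor:lsc}, which answers the question raised there.
\end{example}

\begin{example}[Entropy]
Let $p=2$ and $\Phi(X,V)=\Ent(\law(V)\,|\,\mathcal N)+\frac12\|X\|^2$, with $\mathcal N$ the standard Gaussian. This energy is infinite on a dense set. It is weakly lower semicontinuous, and the variational formula for the relative entropy, tested with $|v|^2/4$, gives (H0). The first inequality in (U) is clear. For the second, let $G\sim\mathcal N$ be independent of $(X,V)$. Convexity of the entropy gives $\Phi^\rel(X,V)\le\Phi(X,V+G)\le\frac12\|V\|^2+\frac12\|X\|^2$. By Theorem \ref{thm:martingale}(i), $F^\rel_T$ is the weak relaxation.
\end{example}

\begin{example}[Singular interactions]\label{ex:riesz}
Let $\Phi=\Phi_0+I$, where $\Phi_0$ satisfies (A1) and (A2), and $I(f)=\iint|x-x'|^{-\alpha}\,df\,df$ with $0<\alpha<d$. Then $\Phi^\rel=\Phi_0^\rel+I$ is not locally bounded. Nevertheless $F_T^\rel$ is the strong relaxation, and it is the weak one if $\Phi_0^\rel$ is weakly lower semicontinuous.

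The lower bound follows from Theorem \ref{thm:martingale}(i) for $\Phi_0$ and Fatou's lemma for $I$. For the upper bound, let $F_T^\rel(X)<\infty$ and fix a small $\delta>0$. On $[\delta,T-\delta]$ let $Y^k$ be the recovery sequence of Proposition \ref{prop:upper} for $\Phi_0$, and put $Y^k=X$ elsewhere. By (A1), the $\Phi_0$-action of $Y^k$ converges to the $\Phi_0^\rel$-action of $X$, up to an error that vanishes with $\delta$. Now add $r(t)G$ to $Y^k$, where $r(t)=\delta t(T-t)$ and $G$ is an independent standard Gaussian. This preserves the endpoints and, by (A2), changes the $\Phi_0$-action by $O(\delta)$. In $I$ it replaces the kernel by its convolution with a Gaussian, which is continuous and uniformly bounded for $t\in[\delta,T-\delta]$. Thus
\[
\lim_{k\to\infty}\int_0^TI(Y^k_t+r(t)G)\,dt=\int_0^TI(X_t+r(t)G)\,dt\le\int_0^TI(X_t)\,dt .
\]
The inequality holds because $|x|^{-\alpha}$ is a mixture of Gaussians, which have positive Fourier transform. A diagonal sequence with $\delta\to0$ is a recovery sequence.
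\end{example}

\begin{example}[Continuity does not suffice for the martingale formula]
Let $d=1$, $p=2$ and
\[
\Phi(X,V)=\|V\|^2+2\Big(1-\E\big[V^2\min(1,|\E X|\,|V|)\big]\Big)_+ .
\]
This energy is continuous and satisfies (A1). Clearly $\Phi^\rel(\delta_{(0,0)})=2$. For $x\ne0$, a symmetric velocity with $\|V\|=1$ and values in $\{0,\pm R\}$, $R\ge\max(1,1/|x|)$, gives $\bar\Phi(\delta_{(x,0)})\le\Phi^\rel(\delta_{(x,0)})\le1$. Since $\bar F_T$ is strongly lower semicontinuous, constant paths show that $\bar\Phi(\delta_{(0,0)})\le1$. So \eqref{eq:cell} cannot be replaced by \eqref{eq:rel} in Theorem \ref{thm:main}.
\end{example}

\begin{example}[Nonlocality without (H1)]
Let $K\subset\R^2$ be the union of the segments $[-1,0]\times\{\frac1n\}$ and $[0,1]\times\{-\frac1n\}$, $n\in\N$. Put $\Phi(\delta_{(x,v)})=|v|^p$ for $x\in K$, and $\Phi=\infty$ otherwise. A process of finite action is deterministic and stays on one segment. Hence the path $t\mapsto(t-1,0)$, $t\in[0,2]$, is not a limit of processes of finite action, although each of its halves is a limit of paths of action $1$. The lower semicontinuous envelope is therefore not an integral functional. Apart from Example \ref{ex:riesz}, we do not compute the relaxation when (H1) fails.
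\end{example}

\section{The relaxed energies}\label{sec:energy}
From now on (H0) is always assumed.

\subsection{Stability of the cell formula}
Realizing almost optimal processes on a common space and concatenating them, we get
\begin{equation}\label{eq:triangle}
S_{h+k}(A,C)\le S_h(A,B)+S_k(B,C)
\end{equation}
for all $A,B,C\in L^p$. The next lemma shows that errors of size $o(h)$ in the endpoints do not affect \eqref{eq:cell}. For $\delta>0$ put
\[
\Theta_\delta(f):=\inf\Big\{\tfrac1hS_h(A,B)\,:\,0<h<\delta,\ \law(X,V)=f,\ \|A-X\|<\delta h,\ \|B-X-hV\|<\delta h\Big\}.
\]

\begin{lemma}\label{lem:cell}
Assume (H1).
\begin{enumerate}[label=(\roman*)]
\item $\bar\Phi=\sup_{\delta>0}\Theta_\delta$, and $\bar\Phi$ is Borel and locally bounded.
\item If $B_h=X+hV+o(h)$ in $L^p$, then $\liminf_{h\downarrow0}\frac1hS_h(X,B_h)\le\bar\Phi(X,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (i):} Local boundedness of $\bar\Phi$ follows from (H1). Since $\Theta_\delta\le\Phi_h$ for $h<\delta$, we have $\Theta:=\sup_\delta\Theta_\delta\le\bar\Phi$.

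For the converse, note that $\Theta_\delta$ increases as $\delta\downarrow0$. Choose $h_n\to0$, $(X_n,V_n)\sim f$, and
\[
A_n=X_n+o(h_n),\quad B_n=X_n+h_nV_n+o(h_n)\quad\text{with}\quad S_{h_n}(A_n,B_n)/h_n\to\Theta(f).
\]
Fix $\eta>0$ and put $k_n=(1+2\eta)h_n$. By \eqref{eq:triangle},
\[
k_n\Phi_{k_n}(f)\le S_{\eta h_n}(X_n,A_n)+S_{h_n}(A_n,B_n)+S_{\eta h_n}(B_n,X_n+k_nV_n).
\]
Let $(X,V)\sim f$. In the first term, the joint law of the starting point and the mean velocity converges to $\law(X,0)$. In the third it converges to $\law(X,2V)$. By (H1), both terms are at most $M\eta h_n$ for large $n$, with $M$ depending only on $f$. Hence $\bar\Phi(f)\le\Theta(f)+2M\eta$, and we let $\eta\to0$.

If $f'$ is close to $f=\law(X,V)$, it is the law of a pair $(X',V')$ close to $(X,V)$ in $L^p$. The constraints defining $\Theta_\delta$ are strict, so $\Theta_\delta$ is upper semicontinuous. Thus $\bar\Phi=\sup_n\Theta_{1/n}$ is Borel.

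\emph{Proof of (ii):} Choose $h_n\to0$ with $\Phi_{h_n}(X,V)\to\bar\Phi(X,V)$ and put $k_n=(1+\eta)h_n$. By \eqref{eq:triangle} and (H1) at $\law(X,V)$, for large $n$,
\[
S_{k_n}(X,B_{k_n})\le S_{h_n}(X,X+h_nV)+S_{\eta h_n}(X+h_nV,B_{k_n})\le h_n\big(\Phi_{h_n}(X,V)+M\eta\big),
\]
with $M$ independent of $\eta$. The claim follows as $\eta\to0$.
\end{proof}

\subsection{Representations of the martingale formula}
For $X\in L^p$ and $\xi\in L^q$ define the Hamiltonian
\[
H(X,\xi):=\sup_W\big\{\E[\xi\cdot W]-\Phi(X,W)\big\},
\]
where $W$ ranges over $L^p$ random variables on extensions of the probability space. It depends only on $\law(X,\xi)$, and $H(X,\xi)\le C\,\E|\xi|^q$ by (H0).

\begin{lemma}\label{lem:rep}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $A$ be any random element of which $(X,V)$ is a function. Then
\begin{equation}\label{eq:cond}
\Phi^\rel(X,V)=\inf\Big\{\sum_i\lambda_i\Phi(X,W_i)\,:\,\lambda_i>0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_i\E[W_i\,|\,A]=V\Big\}.
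\end{equation}
The function $\Phi^\rel(X,\cdot)$ is convex on $L^p$.
\item For every family $(\lambda_i,W_i)$ as in \eqref{eq:cond} there is $W\in L^p(0,1;L^p)$ with $\int_0^1W(s)\,ds=V$ almost surely, such that $(X,W(s))\sim(X,W_i)$ for $s$ in consecutive intervals of lengths $\lambda_i$.
\item If $\Phi^\rel$ is locally bounded, then
\begin{equation}\label{eq:dual}
\Phi^\rel(X,V)=\max_{\xi\in L^q}\big\{\E[\xi\cdot V]-H(X,\xi)\big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (i):} For $A=(X,V)$ this is \eqref{eq:rel}, with $\pi_i$ the conditional law of $W_i$. A family admissible for a general $A$ is admissible for $(X,V)$ by the tower property. Conversely, a family admissible for $(X,V)$ can be realized as $W_i=w_i(X,V,\theta)$ with $\theta$ independent of $A$, and is then admissible for $A$. Convexity follows by taking $A=(X,V_0,V_1)$ and merging families for $V_0$ and $V_1$.

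\emph{Proof of (ii):} This is the construction in \cite[Lemma 4.1]{GK}. With $w_i$ as above and $s_i=\lambda_1+\dots+\lambda_i$, set
\[
W(s):=w_i\big(X,V,\theta+(s-s_{i-1})/\lambda_i\big)\qquad\text{for }s\in[s_{i-1},s_i).
\]
The laws are as claimed by rotation invariance of $\theta$, and $\int_0^1W(s)\,ds=\sum_i\lambda_i\E[W_i\,|\,X,V]=V$.

\emph{Proof of (iii):} Using \eqref{eq:cond} with $A=(X,V,\xi)$, we find
\[
\E[\xi\cdot V]=\sum_i\lambda_i\E[\xi\cdot W_i]\le H(X,\xi)+\sum_i\lambda_i\Phi(X,W_i).
\]
This gives ``$\ge$'' in \eqref{eq:dual}. On the space of $\sigma(X,V)$-measurable elements of $L^p$, the convex function $\Phi^\rel(X,\cdot)$ is locally bounded. It therefore has a $\sigma(X,V)$-measurable subgradient $\xi\in L^q$ at $V$. For any $W$, \eqref{eq:cond} with a single term gives
\[
\Phi(X,W)\ge\Phi^\rel\big(X,\E[W\,|\,X,V]\big)\ge\Phi^\rel(X,V)+\E[\xi\cdot(W-V)].
\]
Hence $H(X,\xi)\le\E[\xi\cdot V]-\Phi^\rel(X,V)$.
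\end{proof}

\subsection{Properties of the martingale formula}
We repeatedly use that, by (H0) and H\"older's inequality, a process $Y$ on $[0,h]$ satisfies
\begin{equation}\label{eq:short}
\sup_t\|Y_t-Y_0\|\le h\big(F_h(Y)/(ch)\big)^{1/p}.
\end{equation}

\begin{prop}\label{prop:compare}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Phi$ is finite and upper semicontinuous, then $\bar\Phi\le\Phi^\rel$.
\item If (U) holds, then $\Phi_h\to\Phi^\rel$ uniformly on bounded subsets of $\PM_p$ as $h\downarrow0$. Moreover, for $\|X\|,\|X'\|\le R$,
\begin{equation}\label{eq:modulus}
\begin{aligned}
|\Phi^\rel(X,V)-\Phi^\rel(X',V')|\le{}&C'_R\,\omega_R(\|X-X'\|)(1+\|V\|^p)\\
&+C'_R(1+\|V\|+\|V'\|)^{p-1}\|V-V'\| .
\end{aligned}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Take a family in \eqref{eq:cond} with $a:=\sum_i\lambda_i\Phi(X,W_i)<\infty$, and take $W$ from Lemma \ref{lem:rep}(ii). The process
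\[
Y_t:=X+h\int_0^{t/h}W(s)\,ds
\]
joins $X$ to $X+hV$ in time $h$. Its velocity is $W(t/h)$, and $\|Y_t-X\|\le h(a/c)^{1/p}$ by (H0).

\emph{Proof of (i):} For $t/h$ in the $i$-th interval, $\law(Y_t,\dot Y_t)$ is within $O(h)$ of $\law(X,W_i)$. Upper semicontinuity gives $\limsup_h\Phi_h(X,V)\le a$.

\emph{Proof of (ii):} Let $\|X\|,\|V\|\le R$. Below, $o(1)$ denotes quantities that vanish as $h\downarrow0$, uniformly in such $(X,V)$. Since $\Phi^\rel(X,V)$ is bounded, we may choose $a\le\Phi^\rel(X,V)+h$ and obtain from (U) that $\Phi_h\le\Phi^\rel+o(1)$.

Conversely, let $Y$ join $X$ to $X+hV$ with $\frac1hF_h(Y)\le\Phi_h(X,V)+h$. By \eqref{eq:short}, $\|Y_t-X\|\le Ch$. The function $\Phi^\rel(X,\cdot)$ is convex and locally bounded, hence continuous. Jensen's inequality and (U) yield
\[
\Phi^\rel(X,V)\le\frac1h\int_0^h\Phi(X,\dot Y_t)\,dt\le\frac1hF_h(Y)+o(1)\le\Phi_h(X,V)+o(1).
\]

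Finally, \eqref{eq:cond} with $A=(X,X',V)$ shows that $\Phi^\rel$ inherits the first inequality in (U). This gives the first term in \eqref{eq:modulus}. The second is the usual Lipschitz bound for a nonnegative convex function with $p$-growth.
\end{proof}

The next result expresses the criterion of Theorem \ref{thm:martingale} through the position variable alone.

\begin{prop}\label{prop:H}
Let $\Phi^\rel$ be locally bounded. Then $\Phi^\rel$ is weakly lower semicontinuous if and only if
\begin{equation}\label{eq:Husc}
\limsup_{k\to\infty}H(X_k,\xi)\le H(X,\xi)
\end{equation}
whenever $\xi\in L^q$, $X_k\to X$ in probability and $\sup_k\|X_k\|<\infty$. These conditions hold if $\Phi$ is weakly lower semicontinuous, and they imply $\bar\Phi\ge\Phi^\rel$.
\end{prop}

\begin{proof}
Let $\Psi\in\{\Phi,\Phi^\rel\}$ be weakly lower semicontinuous. We prove \eqref{eq:Husc}. Along a subsequence we may assume $H(X_k,\xi)\to a>-\infty$. Choose $W_k$ with $\E[\xi\cdot W_k]-\Phi(X_k,W_k)\to a$. By (H0), $W_k$ is bounded in $L^p$. Along a further subsequence, $(X_k,\xi,W_k)$ converges in law to $(X,\xi,W)$ for some $W\in L^p$. The products $\xi\cdot W_k$ are uniformly integrable by H\"older's inequality, so $\E[\xi\cdot W_k]\to\E[\xi\cdot W]$. Since $\Phi^\rel\le\Psi\le\Phi$, we conclude from \eqref{eq:dual} that
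\[
a\le\E[\xi\cdot W]-\Psi(X,W)\le\E[\xi\cdot W]-\Phi^\rel(X,W)\le H(X,\xi).
\]

Conversely, assume \eqref{eq:Husc}. Let $(X_k,V_k)\to(X,V)$ almost surely, with bounded $L^p$ norms, and let $\xi$ be optimal in \eqref{eq:dual} for $(X,V)$. Then
\[
\liminf_k\Phi^\rel(X_k,V_k)\ge\liminf_k\big(\E[\xi\cdot V_k]-H(X_k,\xi)\big)\ge\Phi^\rel(X,V).
\]

For the last claim, note that every process $Y$ satisfies
\begin{equation}\label{eq:fenchel}
\int_t^{t+h}\Phi(Y_s,\dot Y_s)\,ds\ge\E[\xi\cdot(Y_{t+h}-Y_t)]-\int_t^{t+h}H(Y_s,\xi)\,ds .
\end{equation}
Suppose $\bar\Phi(X,V)<\infty$. Take $h_n\to0$ and processes $Y^n$ joining $X$ to $X+h_nV$ with $F_{h_n}(Y^n)/h_n\to\bar\Phi(X,V)$. By \eqref{eq:short}, $\sup_s\|Y^n_s-X\|\to0$. With the same $\xi$, \eqref{eq:fenchel} and \eqref{eq:Husc} give $\bar\Phi(X,V)\ge\E[\xi\cdot V]-H(X,\xi)=\Phi^\rel(X,V)$.
\end{proof}

\section{Proof of the relaxation results}\label{sec:proof}

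\subsection{Compactness} We recall the following form of \cite[Proposition 5.1]{GK}.

\begin{lemma}\label{lem:compact}
A sequence in $\A_T$ with bounded action and bounded initial $p$-th moments has a subsequence that converges weakly to an element of $\A_T$.
\end{lemma}

\begin{proof}
By (H0), $\int\|\gamma\|_{W^{1,p}}^p\,dP^k$ is bounded. The integrand has compact sublevel sets in $C([0,T];\R^d)$. Prokhorov's theorem gives a narrow limit, and the bound passes to it.
\end{proof}

\subsection{Proof of the lower bound}
We regard the action as a measure in time and estimate the density of its limit.

\begin{prop}\label{prop:lower}
Assume (H1). Then $\liminf_kF_T(P^k)\ge\bar F_T(P)$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $P^k\to P$ strongly;
\item $P^k\rightharpoonup P$, and every $\Phi_h$ is weakly lower semicontinuous;
\item $P^k\rightharpoonup P$, and $\bar\Phi=\Phi^\rel$ is weakly lower semicontinuous.
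\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Localization.} We may assume that $F_T(P^k)$ has a finite limit. Realize $P^k$ and $P$ as the laws of processes with $X^k\to X$ uniformly almost surely. The $X^k$ are bounded in $W^{1,p}(0,T;L^p)$. Along a subsequence, the measures $\Phi(X^k_s,\dot X^k_s)\,ds$ converge narrowly on $[0,T]$ to a measure $\mu$ of mass $\lim_kF_T(P^k)$. In particular
\begin{equation}\label{eq:mu}
\mu([t,t+h])\ge\limsup_k\int_t^{t+h}\Phi(X^k_s,\dot X^k_s)\,ds\ge\limsup_kS_h(X^k_t,X^k_{t+h}).
\end{equation}
Fix $t\in(0,T)$ at which $X$ is differentiable in $L^p$ and $\mu'(t)=\lim_{h\downarrow0}\mu([t,t+h])/h$ exists. Almost every $t$ has these properties, and $\int_0^T\mu'\,dt\le\mu([0,T])$. So it suffices to prove $\mu'(t)\ge\bar\Phi(X_t,\dot X_t)$.

\emph{Step 2: Cases (a) and (b).} Fix $\delta>0$. For small $h<\delta$ we have $\|X_{t+h}-X_t-h\dot X_t\|<\delta h$. In case (a), $X^k_s\to X_s$ in $L^p$ for every $s$, so for large $k$ the pair $(X^k_t,X^k_{t+h})$ is admissible for $\Theta_\delta(X_t,\dot X_t)$. In case (b), the right-hand side of \eqref{eq:mu} is at least $S_h(X_t,X_{t+h})$, and the pair $(X_t,X_{t+h})$ is admissible. In either case $\mu([t,t+h])\ge h\,\Theta_\delta(X_t,\dot X_t)$. We conclude by Lemma \ref{lem:cell}(i).

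\emph{Step 3: Case (c).} Let $\xi$ be optimal in \eqref{eq:dual} for $(X_t,\dot X_t)$, and apply \eqref{eq:fenchel} to $X^k$. For each $s$, $X^k_s\to X_s$ almost surely and hence weakly in $L^p$. Since $H(\cdot,\xi)$ is bounded above, \eqref{eq:mu}, \eqref{eq:Husc} and Fatou's lemma give
\[
\mu([t,t+h])\ge\E[\xi\cdot(X_{t+h}-X_t)]-\int_t^{t+h}H(X_s,\xi)\,ds .
\]
Divide by $h$ and use \eqref{eq:Husc} once more as $h\downarrow0$. This yields
\[
\mu'(t)\ge\E[\xi\cdot\dot X_t]-H(X_t,\xi)=\Phi^\rel(X_t,\dot X_t). \qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}
No uniform estimates on $\Phi$ are available, so we do not use a uniform partition. Instead, each time chooses its own scale.

\begin{prop}\label{prop:upper}
Assume (H1), and let $X$ be a process. There are processes $Y^k$ with the same endpoints as $X$ such that $\E\sup_t|Y^k_t-X_t|^p\to0$ and $F_T(Y^k)\to\bar F_T(X)$.
\end{prop}

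\begin{proof}
By Proposition \ref{prop:lower}(a) it suffices to bound the upper limit of the action. If $\bar F_T(X)=\infty$, take $Y^k=X$. Otherwise $g(t):=\bar\Phi(X_t,\dot X_t)$ is integrable. Fix $\eps\in(0,1)$.

\emph{Step 1: A covering.} Let $t\in(0,T)$ be a Lebesgue point of $g$ at which $X$ is differentiable. By Lemma \ref{lem:cell}(ii), there are arbitrarily small $h<\eps$ with
\[
S_h(X_t,X_{t+h})<\int_t^{t+h}g\,ds+\eps h .
\]
By Vitali's covering theorem, countably many disjoint intervals $I_j\subset[0,T]$ of this kind cover $[0,T]$ up to a null set. On $\Omega\times\T$ choose, for each $j$, a process $Y^{(j)}$ on $I_j$ that equals $X$ at both ends of $I_j$ and satisfies
\[
\int_{I_j}\Phi(Y^{(j)}_s,\dot Y^{(j)}_s)\,ds\le\int_{I_j}g\,ds+\eps|I_j| .
\]

\emph{Step 2: Gluing.} Let $Z^j=Y^{(j)}-X$ on $I_j$, extended by zero. These processes have disjoint supports in time, and by (H0)
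\[
\sum_j\int_0^T\|\dot Z^j_s\|^p\,ds\le C\Big(\bar F_T(X)+T+\int_0^T\|\dot X_s\|^p\,ds\Big)=:C_X .
\]
So $Y:=X+\sum_jZ^j$ converges in $W^{1,p}(0,T;L^p)$. It has the same endpoints as $X$ and agrees with $Y^{(j)}$ on $I_j$. As the $I_j$ have full measure, $F_T(Y)\le\bar F_T(X)+\eps T$. H\"older's inequality on each $I_j$ gives $\E\sup_t|Y_t-X_t|^p\le\eps^{p-1}C_X$. Now take $\eps=1/k$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are sufficient, with $\Psi=\bar\Phi$, by Lemma \ref{lem:cell}(i) and Propositions \ref{prop:lower} and \ref{prop:upper}.

Conversely, suppose $\Psi$ represents the relaxation in either topology. Recovery sequences preserve the boundary coupling, so every process $Y$ on $[0,h]$ satisfies
\begin{equation}\label{eq:Psi}
S_h(Y_0,Y_h)\le\int_0^h\Psi(Y_t,\dot Y_t)\,dt .
\end{equation}
Taking $Y_t=X+tV$ and using the local boundedness of $\Psi$, we obtain (H1).

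Suppose now that the topology is the weak one. Let $f_k\to f$ weakly, with $\Phi_h(f_k)$ converging to a finite limit, and let $Q^k\in\A_h$ be almost optimal for $\Phi_h(f_k)$. By Lemma \ref{lem:compact}, a subsequence converges weakly to some $Q$, and $Q_{0,h}=(x,x+hv)_\#f$. By \eqref{eq:Psi} and the lower bound,
\[
h\Phi_h(f)\le\int_0^h\Psi(Q_{t,\dot t})\,dt\le\liminf_kF_h(Q^k)=\lim_kh\Phi_h(f_k). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:martingale}]
In both parts $\Phi^\rel$ is locally bounded, so the last sentence of the theorem follows from Proposition \ref{prop:H}.

\emph{Proof of (i):} Proposition \ref{prop:compare}(ii) gives (H1) and $\bar\Phi=\Phi^\rel$, so Theorem \ref{thm:main}(i) applies. If $\Phi^\rel$ is weakly lower semicontinuous, Proposition \ref{prop:lower}(c) supplies the weak lower bound. Conversely, if $F^\rel_T$ is the weak relaxation for every $T$, then every $\Phi_h$ is weakly lower semicontinuous by Theorem \ref{thm:main}(ii). So is $\Phi^\rel$, being their uniform limit on bounded sets.

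\emph{Proof of (ii):} Here $\Phi$ is locally bounded, so (H1) holds. The two inequalities between $\bar\Phi$ and $\Phi^\rel$ come from Propositions \ref{prop:compare}(i) and \ref{prop:H}. We conclude by Propositions \ref{prop:lower}(c) and \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lsc}]
Lemma \ref{lem:rep}(i) shows that (a) implies (b). If (b) holds, Lemma \ref{lem:rep}(ii) and Jensen's inequality give
\[
\Phi(X,V)\le\int_0^1\Phi(X,W(s))\,ds=\sum_i\lambda_i\Phi(X,W_i),
\]
which is (a). Condition (c) is (b) on finite uniform probability spaces. It implies (b) by continuity, since empirical measures approximate $\law(X,V_0,V_1)$ in $W_p$.

Now assume (U). By Theorem \ref{thm:martingale}(i), $F_T$ is strongly lower semicontinuous exactly when $F_T=F_T^\rel$. If this holds for every $T$, we test with $X+tV$ and let $T\downarrow0$. By the continuity of $\Phi$ and \eqref{eq:modulus} we get (a). The converse is clear. Weak lower semicontinuity of $F_T$ implies the strong one, and it means that $F_T$ is its own weak relaxation. So the last claim also follows from Theorem \ref{thm:martingale}(i).
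\end{proof}

\section{The relaxation with escaping mass}\label{sec:escape}
In this section we prove Theorem \ref{thm:escape}. Along a weakly convergent sequence, most particles converge uniformly, and convexity lets us replace them by their limits. Only the remaining ones have to be kept.

\begin{proof}[Proof of Theorem \ref{thm:escape}]
\emph{Step 1: The inequality ``$\le$''.} By Theorem \ref{thm:martingale}(i) and a diagonal argument,
\begin{equation}\label{eq:pinrel}
F^\pin_T(P)\le\liminf_kF^\rel_T(Q^k)\qquad\text{whenever }Q^k\rightharpoonup P\text{ and }Q^k_{0,T}=P_{0,T}.
\end{equation}
We apply this to the laws of almost optimal processes $X+Z$ in \eqref{eq:escape}. They converge to $P$ in total variation as $\eps\downarrow0$.

\emph{Step 2: Averaging in time.} Let $P^k$ be admissible for $F_T^\pin(P)$, with $F_T(P^k)\to a<\infty$. Realize the laws by processes with $D^k:=X^k-X\to0$ uniformly almost surely. Then $X^k$ is bounded in $W^{1,p}(0,T;L^p)$, and $D^k_0,D^k_T\to0$ in $L^p$.

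Let $I_n$ denote piecewise affine interpolation at the times $iT/n$. On each interval of this grid, both $X^k$ and $I_nX^k$ stay within $Cn^{-1/q}$ of their common initial value in $L^p$. We freeze the position at that value using \eqref{eq:modulus} and apply Jensen's inequality in the velocity. This gives
\begin{equation}\label{eq:average}
F^\rel_T(I_nX^k)\le F^\rel_T(X^k)+\rho_n\le F_T(P^k)+\rho_n ,
\end{equation}
where $\rho_n\to0$ does not depend on $k$.

\emph{Step 3: The inequality ``$\ge$''.} Choose $\delta_k\to0$ such that the events $A_k:=\{\sup_t|D^k_t|>\delta_k\}$ satisfy $\Prob(A_k)\to0$. Define
\[
Z^{k,n}:=\one_{A_k}(I_nD^k-I_1D^k).
\]
For fixed $\eps$, this process is admissible in \eqref{eq:escape} when $k$ is large. We have
\[
X+Z^{k,n}-I_nX^k=(X-I_nX)-\one_{A_k^c}I_nD^k-\one_{A_k}I_1D^k .
\]
For fixed $n$, the last two terms tend to zero in $W^{1,p}(0,T;L^p)$ as $k\to\infty$. The first tends to zero as $n\to\infty$. By \eqref{eq:modulus} and H\"older's inequality, $F_T^\rel$ is uniformly continuous on bounded subsets of this space. Together with \eqref{eq:average} we obtain
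\[
\limsup_{n\to\infty}\limsup_{k\to\infty}F^\rel_T(X+Z^{k,n})\le a ,
\]
which proves \eqref{eq:escape}.

\emph{Step 4: Minimizers.} Under the constraint $P_{0,T}=\Gamma$, the functionals $F_T$ and $F_T^\rel$ have the same finite infimum $m$, by Theorem \ref{thm:martingale}(i). Formula \eqref{eq:escape} gives $F_T^\pin\ge m$ there. By Lemma \ref{lem:compact}, a minimizing sequence for $F_T$ has a weak limit point $P$, and $F_T^\pin(P)\le m$.

\emph{Step 5: Even energies.} If $\Phi^\rel$ is weakly lower semicontinuous, then $F_T^\pin=F_T^\rel$ by Theorem \ref{thm:martingale}(i). Otherwise there are $\delta>0$ and $(X_k,V_k)\to(X,V)$ almost surely, bounded in $L^p$, such that
\[
\Phi^\rel(X_k,V_k)\le b-3\delta,\qquad b:=\Phi^\rel(X,V).
\]
By \eqref{eq:modulus}, choose $h>0$ such that replacing $X_k$ by $X_k+zV_k$, or $X$ by $X+zV$, changes these values by at most $\delta$ for all $z\in[0,h]$. Let $z(t)=\dist(t-1,2h\Z)$ and $T\in2+2h\N$.

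Let $Y^k$ move affinely from $X$ to $X_k$ on $[0,1]$, equal $X_k+z(t)V_k$ on $[1,T-1]$, and return affinely to $X$ on $[T-1,T]$. Then $Y^k$ converges uniformly almost surely to the process $Y$ built in the same way from $(X,V)$, and it has the same endpoints. Since $\Phi^\rel$ is even in the velocity, \eqref{eq:pinrel} gives
\[
F^\pin_T(Y)\le C+(T-2)(b-2\delta),\qquad\text{while}\qquad F^\rel_T(Y)\ge(T-2)(b-\delta).
\]
The constant $C$ does not depend on $T$, so $F_T^\pin(Y)<F_T^\rel(Y)$ for large $T$.
\end{proof}

\section{The limit of the $N$-particle problem}\label{sec:N}
Let $\Gamma_N=\frac1N\sum_i\delta_{(x^i_0,x^i_T)}$ converge to $\Gamma$ in $W_p$. Let $\A_T^N\subset\A_T$ be the set of empirical measures of $N$ paths with boundary coupling $\Gamma_N$, and put
\[
m_N:=\inf_{\A^N_T}F_T,\qquad m:=\inf\{F_T(P):P_{0,T}=\Gamma\}.
\]
The infimum $m_N$ need not be attained, so we call $P^N\in\A_T^N$ \emph{almost minimizers} if $F_T(P^N)-m_N\to0$.

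\begin{theorem}\label{thm:N}
Let $\Phi$ be finite and upper semicontinuous and satisfy (H0).
\begin{enumerate}[label=(\roman*)]
\item Every $P$ with $P_{0,T}=\Gamma$ and $\bar F_T(P)<\infty$ is the strong limit of a sequence $P^N\in\A^N_T$ with $F_T(P^N)\to\bar F_T(P)$.
\item If $\bar F_T$ is the weak relaxation of $F_T$, then $m_N\to m$. Every sequence of almost minimizers has a subsequence converging weakly to a minimizer of $\bar F_T$ under $P_{0,T}=\Gamma$.
\item If instead (U) holds, the conclusions of (ii) hold with $F^\pin_T$ in place of $\bar F_T$.
\end{enumerate}
\end{theorem}

Since $\Phi$ has no upper growth bound, the main point is to exclude a Lavrentiev gap.

\begin{lemma}\label{lem:affine}
Let $\Phi$ be as in Theorem \ref{thm:N} and let $F_T(X)<\infty$. There are processes $Y^k$ with the same endpoints as $X$, each affine on the intervals of a finite deterministic partition, such that $\E\sup_t|Y^k_t-X_t|^p\to0$ and $\limsup_kF_T(Y^k)\le F_T(X)$.
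\end{lemma}

\begin{proof}
\emph{Step 1: Chords.} Fix $\eps>0$ and let $g(t)=\Phi(X_t,\dot X_t)$. Let $t$ be a Lebesgue point of $g$ at which $X$ is differentiable. By upper semicontinuity, for all small $h$ the affine path from $X_t$ to $X_{t+h}$ in time $h$ has action at most $\int_t^{t+h}g\,ds+\eps h$. By Vitali's theorem, disjoint intervals $I_1,I_2,\dots$ of this kind, of length less than $\eps$, cover almost all of $[0,T]$.

The complement of $I_1\cup\dots\cup I_n$ consists of finitely many gaps. Their total length $\delta_n$ tends to zero, and so does the integral $\ell_n$ of $\|\dot X_t\|$ over them.

\emph{Step 2: A time change.} The set $K=\{X_t:t\in[0,T]\}$ is compact in $L^p$, and $\Phi$ is locally bounded. So there are $r,M>0$ such that $\Phi(X',V')\le M$ whenever $\dist(X',K)\le r$ and $\|V'\|\le r$. Let $n$ be so large that $\ell_n\le r$.

Replace $X$ by its chord on each of $I_1,\dots,I_n$ and on each gap. Traverse the chords of the gaps at $L^p$-speed $r$, omitting those of length zero. This takes a total time $\tau_n\le\ell_n/r$ and costs at most $M\tau_n$. To restore the total time $T$, traverse the chord of $I_1$ in time $|I_1|+\delta_n-\tau_n$. Since $I_1$ is fixed, upper semicontinuity and Fatou's lemma show that this raises its action by at most $o(1)$ as $n\to\infty$.

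For large $n$, the resulting process $Y$ satisfies $F_T(Y)\le F_T(X)+\eps T+\eps$. Its nodes have been shifted in time by at most $2(\delta_n+\tau_n)$. Hence $\sup_t\|Y_t-X_t\|\to0$ as first $n\to\infty$ and then $\eps\to0$.

\emph{Step 3: Uniform convergence.} By (H0), these processes are bounded in $W^{1,p}(0,T;L^p)$. For any grid $(t_i)$ of mesh $h$, a path satisfies $\sup_t|\gamma(t)|\le\max_i|\gamma(t_i)|+h^{1/q}\|\dot\gamma\|_{L^p(0,T)}$. Applied to $Y-X$, this gives $\E\sup_t|Y_t-X_t|^p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
\emph{Proof of (i):} By Proposition \ref{prop:lower}(a), only the upper limit needs to be estimated. By Proposition \ref{prop:upper}, Lemma \ref{lem:affine} and a diagonal argument, it suffices to treat a process $Y$ that is affine between times $0=t_0<\dots<t_n=T$. We must approximate it strongly by $P^N\in\A_T^N$ with $\limsup_NF_T(P^N)\le F_T(Y)$.

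Let $\nu=\law(Y_{t_0},\dots,Y_{t_n})$. By the law of large numbers, there are empirical measures of $N$ points converging to $\nu$ in $W_p$. The $W_p$-distance between their endpoint marginals and $\Gamma_N$ tends to zero and is realized by a permutation. Replacing the endpoints according to this permutation, we get empirical measures $\nu_N\to\nu$ with endpoint marginal $\Gamma_N$.

Realize $\nu_N$ by random vectors converging in $L^p$ to $(Y_{t_0},\dots,Y_{t_n})$, and let $Y^N$ be their affine interpolations. Then $\law(Y^N)\in\A^N_T$, these laws converge strongly to $\law(Y)$, and $(Y^N_t,\dot Y^N_t)\to(Y_t,\dot Y_t)$ in $L^p$ uniformly in $t$. The pairs $(Y_t,\dot Y_t)$ lie in a compact set, and $\Phi$ is bounded on a neighborhood of it. Upper semicontinuity and Fatou's lemma give $\limsup_NF_T(Y^N)\le F_T(Y)$.

\emph{Proof of (ii) and (iii):} The straight path has finite action, so $m<\infty$. By Theorem \ref{thm:main}(i), $m$ is also the infimum of $\bar F_T$ under $P_{0,T}=\Gamma$. Thus (i) gives $\limsup_Nm_N\le m$.

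In case (ii) we have $F_T^\pin=\bar F_T$, and in case (iii) Theorem \ref{thm:escape} applies. In both cases $F^\pin_T\ge m$ on $\{P_{0,T}=\Gamma\}$. By Lemma \ref{lem:compact}, every subsequence of almost minimizers has a further subsequence converging weakly to some $P$ with $P_{0,T}=\Gamma$. Along it,
\[
m\le F^\pin_T(P)\le\liminf_NF_T(P^N)=\liminf_Nm_N\le m .
\]
So $P$ is a minimizer, and $m_N\to m$.
\end{proof}

\end{document}
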